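\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\hg}{{\hat g}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Opers from the Eynard-Orantin theory]
{Opers for smooth and nodal Hitchin spectral curves from the Eynard-Orantin theory}
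\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topological recursion quantizes Hitchin spectral curves of every rank over an arbitrary base curve. The ramification is arbitrary, and the spectral curve may have nodes with non-vertical branches and may be reducible. The quantum curve is an oper, that is, a global scalar operator without apparent singularities. Its solution is a theta series of Eynard-Orantin differentials, averaged over a Gaussian ensemble at each node. The constants in this series are fixed by explicit equations, whose number is the arithmetic genus. Every oper with the given semi-classical limit is obtained exactly once. We also show that the wave function without the theta series fails, already for $SL(2,\bC)$.
\end{abstract}

\subjclass[2020]{Primary: 14H60, 14H70, 14H81; Secondary: 34E20, 34M60}
\keywords{Quantum curve; oper; Hitchin fibration; nodal spectral curve; topological recursion; WKB method}

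\maketitle
\tableofcontents

\section{Introduction and the main results}

A \textbf{quantum curve} on a Riemann surface $C$ is a differential operator, polynomial in $\hbar\,d/dx$, whose \textbf{semi-classical limit} is the equation of a \textbf{spectral curve} $\Sigma\subset T^*C$. One expects its WKB solution to be computable from the geometry of $\Sigma$ by the \textbf{topological recursion} of Eynard and Orantin \cite{EO}. Our aim is to prove this for smooth and nodal Hitchin spectral curves of every rank, with an operator that has no singularity anywhere on $C$.

\subsection{Hitchin spectral curves and opers}

Let $C$ be a smooth projective curve of genus $g\ge2$, and let $r\ge 2$. A point $s=(s_1,\dots,s_r)$ of the Hitchin base $V^*=\bigoplus_{i=1}^rH^0(C,K_C^i)$ defines a spectral curve $\Sigma$ of arithmetic genus $\hg=r^2(g-1)+1=\dim V^*$. If $\eta=y\,dx$ is the tautological form, its local equation is
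\begin{equation}\label{eq:H}
H(x,y)=y^r+s_1(x)y^{r-1}+\dots+s_r(x)=0 .
\end{equation}
An \textbf{oper} with semi-classical limit $\Sigma$ is an operator $K_C^{(1-r)/2}\to K_C^{(1+r)/2}$ of the local form
\begin{equation}\label{eq:oper}
P=(\hbar\partial_x)^r+\sum_{i=1}^ra_i(x,\hbar)(\hbar\partial_x)^{r-i},
\qquad a_i(x,0)=s_i(x),
\end{equation}
where each $a_i$ is a formal power series in $\hbar$ with holomorphic coefficients.

Dumitrescu and Mulase \cite{DM1} introduced the topological recursion on Hitchin spectral curves. Their main theorem concerns smooth curves with $r=2$ and $s_1=0$. It asserts that the exponential of the generating function of free energies solves a Schr\"odinger equation on $C$. In later work \cite{DM2,DM3} they distinguish the integral recursion from a differential recursion, the two being equivalent for spectral curves of genus $0$. They construct opers of every rank directly, ask how these are related to the topological recursion \cite[Question~1.1]{DM3}, and give an answer for $SL(2,\bC)$ in terms of the differential recursion. We work with the integral recursion. For this recursion the formula of \cite{DM1} needs a correction (Proposition~\ref{prop:fail}).

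\subsection{Wave functions in positive genus}

For a large class of plane curves of genus $0$, quantum curves are constructed in \cite{BE2}. In positive genus one adds a theta series to the wave function, following \cite{EM,BoE}. The resulting differential equations are found in \cite{I} for the elliptic curves of Painlev\'e~I, in \cite{EG,MO} for hyperelliptic curves, and in \cite{EGMO} for simply ramified covers of any degree. The KP integrability of the theta series is proved in \cite{ABDKS}. These differential equations are defined over $C=\mathbb P^1$, and in scalar form they have apparent singularities.

The work closest to ours is that of Guo and Zhang \cite{GZ}. They remove the apparent singularities for Weierstrass curves and for a class of mirror curves of genus $1$, by evaluating the wave function at a zero of the theta series. They point out that further conditions are needed in higher genus. A Hitchin spectral curve has $\hg\ge5$.

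\subsection{The main result}

Suppose first that $\Sigma$ is smooth. Let $\sigma$ be a generic holomorphic $r$-differential on $C$, let $2\Delta$ be the pull-back of its divisor to $\Sigma$, and let $Q=q_1+\dots+q_\hg$ be a generic divisor on $\Sigma$. Our wave function is
\[
\Psi(z)=\sigma^{-1/2}\,e^{\frac1\hbar\int^z\eta}\,E(z,\Delta-Q)\,\Theta(z+\Delta-Q).
\]
Here $E$ is a product of prime forms, and $\Theta$ is the theta series \eqref{eq:Theta} of the Eynard-Orantin differentials. It depends on a characteristic $(\mu,\nu)$ with entries in $\bC[[\hbar]]$. We determine $\nu$ by the $\hg$ equations
\begin{equation}\label{eq:vanish}
\Theta(q_j+\Delta-Q)=0,\qquad j=1,\dots,\hg,
\end{equation}
which say that $\Psi$ has no poles at $Q$. When $\Sigma$ has nodes, we apply the recursion to the normalization, and insert at each node an average over a Gaussian unitary ensemble of non-integer size (Definition~\ref{def:Psi}). In both cases $\Psi$ contains $\hg$ unknown constants. Its other parameters are read off from a section $\alpha$ of the dualizing sheaf $K_\Sigma$.

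\begin{thm}[Main Theorem]\label{thm:main}
Let $g\ge2$, $r\ge2$ and $s\in V^*$. Suppose that $\Sigma$ is smooth, or that its only singularities are nodes with no branch tangent to a fiber of $T^*C$. Let $\alpha\in H^0(\Sigma,K_\Sigma)[[\hbar]]$, and let $Q$ be generic.
\begin{enumerate}
\item There is a unique choice of the $\hg$ constants for which $\Psi$ has no poles at $Q$ and its leading term is a nonzero multiple of $H_y^{-1/2}\exp\int^z(\eta/\hbar+\alpha)$.
\item For this choice, $\Psi$ is annihilated by a unique oper $P_\alpha$ with semi-classical limit $\Sigma$. This oper is holomorphic on all of $C$, and it does not depend on $\sigma$ or $Q$.
\item The map $\alpha\mapsto P_\alpha$ is a bijection onto the set of all opers with semi-classical limit $\Sigma$.
\end{enumerate}
\end{thm}

In particular, the integral recursion gives the all-order WKB solution of every $SL(r,\bC)$-oper of \cite{DM3} with such a spectral curve. The choice $\alpha=0$ is a canonical quantization, which needs no projective structure on $C$. It varies holomorphically with $s$, also across the nodal part of the discriminant (Corollary~\ref{cor:family}). Theorem~\ref{thm:precise} is the precise form of the result, and it also allows $s$ to have poles on a base curve of any genus.

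All series in $\hbar$ are formal. We do not treat nodes with a vertical branch, or worse singularities.

\subsection{Origins of the method}

At leading order, $\Psi$ is a Baker-Akhiezer function \cite{K}. Zeros of theta series and of tau functions appear as quantization conditions in \cite{SWH,BGG,GZ}. Equation \eqref{eq:KZ} below is a local form of the Knizhnik-Zamolodchikov equations of \cite{EGMO}. Our lattices are versions of the subspaces of Kac and Schwarz \cite{KS} and of the local $\hbar$-connections of Arinkin \cite{A}. The insertion at a node is modeled on the birth of a cut in a matrix model \cite{E}, and its weights are the Barnes function factors known from Painlev\'e tau functions \cite{BLMST}. Lemma~\ref{lem:gauss} uses the pairs of a polynomial and its Cauchy transform from \cite{FIK}.

\subsection{Organization of the paper}

Section~\ref{sect:geom} fixes the geometry. In Section~\ref{sect:EO} we recall the recursion and define the wave function. Section~\ref{sect:WKB} contains what we need from the WKB method. In Section~\ref{sect:local} we find the local structure of the wave function at ramification points and at nodes. The main theorem is proved in Section~\ref{sect:main}.

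\section{Geometry of nodal spectral curves}\label{sect:geom}

Let $C$ be a smooth projective curve of any genus, $D\subset C$ a finite set, and $C^\circ=C\setminus D$. Let $s_i$ be a meromorphic $i$-differential on $C$ that is holomorphic on $C^\circ$, for $1\le i\le r$. Then \eqref{eq:H} defines a curve $\Sigma^\circ\subset T^*C^\circ$.

\begin{Def}
We call $s$ \textbf{nodal} if $\Sigma^\circ$ is connected, and each of its singular points, if there are any, is an ordinary double point with no branch tangent to the fiber.
\end{Def}

We assume from now on that $s$ is nodal. If $D=\emptyset$ and $g\ge2$, then connectedness is automatic, because the direct image of the structure sheaf is $\bigoplus_{i=0}^{r-1}K_C^{-i}$.

Let $\pi:X\to C$ be the compactified normalization of $\Sigma^\circ$. It may be disconnected, and $\tg$ denotes the sum of the genera of its components. Let $p_i^\pm\in X$, $1\le i\le\delta$, be the preimages of the nodes, and let $\Sigma$ be the compact curve obtained by gluing each pair. We number the nodes so that those with $i>\delta'$ form a spanning tree of the dual graph. The arithmetic genus of $\Sigma$ is then $\hg=\tg+\delta'$.

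Let $R\subset X$ be the set of ramification points over $C^\circ$. At $p\in R$ of index $m$ we use coordinates with $x=z^m$. Since $\Sigma^\circ$ is smooth at $p$, the function $y-y(p)$ is also a local coordinate.

Sections of $K_\Sigma$ are $1$-forms on $X$ that are holomorphic except for simple poles with opposite residues at the pairs $p_i^\pm$. Over $C^\circ$ this sheaf is locally generated by $dx/H_y$. Fix standard curves $A_j,B_j$ forming a symplectic basis of $H_1(X,\bZ)$, away from $R$ and the $p_i^\pm$. The \textbf{$A$-data} of a $1$-form are its $A$-periods and its residues at $p_1^+,\dots,p_{\delta'}^+$. They give an isomorphism $H^0(\Sigma,K_\Sigma)\cong\bC^\hg$.

Let $v=(v_1,\dots,v_\tg)$ be the normalized holomorphic forms, $\tau$ their period matrix, and $\tX$ the union of the universal covers of the components of $X$. We recall the properties of the \textbf{prime form} $E(z,w)$ on each component \cite{Fay}. It is antisymmetric. It has a simple zero where $z$ and $w$ have the same image in $X$, and no other zero. In any local coordinate,
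\begin{equation}\label{eq:Elocal}
E(z,w)=\frac{(z-w)\big(1+O((z-w)^2)\big)}{\sqrt{dz}\sqrt{dw}} .
\end{equation}
With signs that do not depend on $w$, we have
\begin{equation}\label{eq:Eperiod}
E(z+A_j,w)=\pm E(z,w),\qquad
E(z+B_j,w)=\pm e^{-\pi\ii\tau_{jj}-2\pi\ii\int_w^zv_j}E(z,w).
\end{equation}
For $z$ and $w$ on different components we let $E(z,w)$ be a constant $\pm1$, chosen so that $E$ remains antisymmetric.

We need two divisors. Choose a meromorphic $r$-differential $\sigma=\sigma(x)dx^r$ on $C$ with no zero or pole at the images of $R$ and of the nodes. Then $\varpi=\sigma(x)\,dx/H_y$ is a global meromorphic $1$-form on $X$. Put
\[
\Delta=\frac12\Big(\operatorname{div}\varpi+\sum_i(p_i^++p_i^-)\Big).
\]
This divisor has degree $\hg-1$, and it avoids $R$ and the $p_i^\pm$.

The second divisor is $Q=q_1+\dots+q_\hg$. For $i\le\delta'$ we take $q_i$ on the component of $p_i^+$. Of the remaining $\tg$ points, each component receives as many as its genus. For generic $Q$ no nonzero section of $K_\Sigma$ vanishes on $Q$. To see this, let $q_i$ tend to $p_i^+$ for $i\le\delta'$, and note that a section without residues at these points is holomorphic on $X$. By Riemann-Roch,
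\begin{equation}\label{eq:nonspecial}
H^0(\Sigma,\cO(Q))=\bC .
\end{equation}
We assume \eqref{eq:nonspecial}, and that the $q_j$ are distinct and avoid $R$, $\Delta$, $\pi^{-1}(D)$ and the $p_i^\pm$.

\section{The Eynard-Orantin differentials and the wave function}\label{sect:EO}

\subsection{The recursion and its theta series}

Put $W_{0,1}=\eta$ and $W_{0,2}(z,w)=d_zd_w\log E(z,w)$. For $2h-2+n>0$ and $n\ge1$, let $W_{h,n}$ be the \textbf{Eynard-Orantin differentials} on $X^n$, defined by the integral recursion with residues at $R$. For simple ramification this is the recursion of \cite{EO,DM1}, and in general it is that of Bouchard and Eynard \cite{BE1}. It involves only $W_{0,1}$, $W_{0,2}$ and the local deck transformations, so it makes sense over any base curve. Because $dy\ne0$ on $R$, each point of $R$ has the admissible type $(m,m+1)$ of \cite{BBCCN}. We use the following properties.

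\begin{thm}[{\cite[Section 5 and Appendix C]{BBCCN}; see also \cite[Section 2]{BBCKS}}]\label{thm:loop}
For $2h-2+n>0$, the differential $W_{h,n}$ is symmetric. It is a finite sum of products of $1$-forms that have poles only in $R$, no residues, and no $A$-periods.

Let $p\in R$ have index $m$, and let $\zeta_1,\dots,\zeta_m$ be the points near $p$ at which $x=\xi$. For $1\le j\le m$, $h,n\ge0$ and $z_1,\dots,z_n\notin R$, the expression
\begin{equation}\label{eq:loop}
\frac1{d\xi^j}\sum_{\substack{S\subset\{1,\dots,m\}\\|S|=j}}\;
\sum_{\substack{S_1\sqcup\dots\sqcup S_c=S\\ I_1\sqcup\dots\sqcup I_c=\{1,\dots,n\}\\ h_1+\dots+h_c=h+c-j}}\;
\prod_{b=1}^cW_{h_b,|S_b|+|I_b|}(\zeta_{S_b},z_{I_b})
\end{equation}
is holomorphic at $\xi=0$. Here $\{S_b\}$ runs over unordered partitions into nonempty sets, and the $I_b$ may be empty.
\end{thm}

Write $\Lambda=\bC[[\hbar]]$. Let $\fe$ be a divisor on $\tX$ with coefficients in $\Lambda$, supported away from $R$, and of degree zero on each component. We identify it with a $1$-chain in $\tX$ whose boundary is $\fe$, and project this chain to $X$. For $\mu,\nu\in\Lambda^\tg$ define
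\begin{equation}\label{eq:Theta}
\begin{aligned}
F(\Gamma)&=\sum_{2h-2+n>0}\frac{\hbar^{2h-2+n}}{n!}\int_\Gamma\cdots\int_\Gamma W_{h,n},\\
\Theta(\fe)&=\sum_{l\in\bZ^\tg+\mu}
\exp\Big(\pi\ii\,l\cdot\tau l+2\pi\ii\,l\cdot\big(\nu+{\textstyle\int_\fe v}\big)+F(\fe+l\cdot B)\Big),
\end{aligned}
\end{equation}
where $l\cdot B=\sum l_jB_j$. At each order in $\hbar$ the summand is a Gaussian in $l$ times a polynomial, so the sum converges. If $\fe$ has nonzero degree on some component, we put $\Theta(\fe)=0$.

\subsection{Gaussian averages}

For a symmetric polynomial $f$ in $x_1,\dots,x_n$, put
\[
I_n[f]=\frac1{n!}\int_{\mathbb R^n}f\prod_{a<b}(x_a-x_b)^2\prod_a\frac{e^{-x_a^2/2\hbar}\,dx_a}{\sqrt{2\pi\hbar}},
\qquad \la f\ra_n=\frac{I_n[f]}{I_n[1]} .
\]
Let $T_j=\sum_ax_a^j$. By Wick's theorem, the average of a monomial of weight $d$ in $T_1,T_2,\dots$ is $\hbar^{d/2}$ times a polynomial in $n$, and it is zero for odd $d$. Hence $\la f\ra_n$ is defined for every power series $f$ in $T_1,T_2,\dots$ and every $n\in\Lambda$. Inside $\la\;\ra_n$ we always set $T_0=n$.

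For $k\in\bZ$ define the polynomials
\[
c_k(N)=\hbar^{k(k-1)/2}\prod_{j=1}^{k-1}(N+j)^{k-j}\quad(k\ge0),\qquad
c_k(N)=\hbar^{k(k-1)/2}\prod_{j=0}^{-k-1}(N-j)^{-k-j}\quad(k<0).
\]
Since $I_n[1]=\prod_{j<n}j!\,\hbar^j$, for integers $N\ge\max(0,-k)$ we have
\begin{equation}\label{eq:ck}
I_{N+k}[1]=I_N[1]\,(N!\,\hbar^N)^k\,c_k(N).
\end{equation}

\subsection{The wave function}

Near the image of the $i$-th node, write $x^\pm$ for the point close to $p_i^\pm$ above $x\in C$. The two branches are transversal, so we can choose the coordinate $x$ such that
\begin{equation}\label{eq:nodecoord}
\eta(x^+)-\eta(x^-)=-x\,dx .
\end{equation}
Lift the points of $\Delta$ and $Q$ and the $p_i^\pm$ to $\tX$. Surround them by coordinate discs whose images in $X$ are disjoint and avoid $R$, using the coordinate \eqref{eq:nodecoord} at $p_i^\pm$. These coordinates turn $E$ into a function on the discs. Order the discs so that the disc of $p_i^-$ comes immediately after that of $p_i^+$.

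We define a symmetric holomorphic function $L(b,b')$ on the union of the discs. If the disc of $b$ precedes that of $b'$, it is a branch of $\log E(b,b')$. On a single disc it is the branch of $\log\big(E(b,b')/(b-b')\big)$ that vanishes on the diagonal. Extend $L$ bilinearly to divisors. For $\fd=\sum n_b\,b$ supported in the discs, put
\[
E(z,\fd)=\prod_bE(z,b)^{n_b},\qquad
Z(z,\fd)=E(z,\fd)\,e^{L(\fd,\fd)/2}\,\Theta(z+\fd),
\]
where one branch of $\log E(z,b)$ is fixed for each disc and continued in $z$. Thus $Z$ is a multi-valued half-differential in $z$. We apply it to
\begin{equation}\label{eq:fd}
\fd=\Delta-Q+\sum_{i=1}^\delta\sum_a\big(x_{ia}^+-x_{ia}^-\big).
\end{equation}
The $x_{ia}$ enter $\log E(z,\fd)$, $L(\fd,\fd)$ and the integrals only through sums of values of holomorphic functions. Taylor expansion expresses these sums by the power sums $T_{ij}=\sum_ax_{ia}^j$, $j\ge0$. We may therefore give each $T_{i0}$ an arbitrary value in $\Lambda$, and regard $Z(z,\fd)$ as a power series in independent variables $T_{ij}$, $j\ge1$. The degree of $\fd$ in the disc of $p_i^\pm$ is then $\pm T_{i0}$.

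\begin{Def}\label{def:Psi}
Let $\alpha\in H^0(\Sigma,K_\Sigma)[[\hbar]]$, $N_i=\Res_{p_i^+}\alpha-\frac12$, and $t\in(\Lambda^\times)^\delta$. The \textbf{wave function} is
\begin{equation}\label{eq:Psi}
\Psi(z)=\sigma^{-1/2}e^{\frac1\hbar\int^z\eta}
\sum_{k\in\bZ^\delta}\prod_{i=1}^\delta\Big((-1)^{k_i(k_i-1)/2}c_{k_i}(N_i)\,t_i^{k_i}\Big)
\big\la Z(z,\fd)\big\ra_{N+k},
\end{equation}
where $\la\;\ra_{N_i+k_i}$ is applied to the variables of the $i$-th node. We also put
\[
\Psi_\alpha=(H_y\,dx^{r-1})^{-1/2}\exp\int^z\Big(\frac\eta\hbar+\alpha\Big),\qquad u=\Psi/\Psi_\alpha .
\]
\end{Def}

The sum over $k$ is finite at each order in $\hbar$. Both $\Psi$ and $\Psi_\alpha$ are multi-valued differentials of weight $(1-r)/2$.

\begin{lem}\label{lem:mult}
The ratio $u$ is a power series in $\hbar$ whose coefficients are meromorphic on $\tX$. Away from $R$ and the $p_i^\pm$, they have only simple poles, which lie over $Q$. Along $A_j$ and $B_j$, the series $u$ is multiplied by $\beta_je^{2\pi\ii\mu_j}$ and $\beta'_je^{-2\pi\ii\nu_j}$. The constants $\beta_j,\beta_j'\in\Lambda^\times$ do not depend on $\mu,\nu,t$, or on the position of $Q$ in its discs.
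\end{lem}

\begin{proof}
The ratio $u$ is the sum over $k$ in \eqref{eq:Psi}, divided by $\varpi^{1/2}\exp\int\alpha$. This denominator has the same exponents as $E(z,\Delta)$ at the points of $\Delta$. Its exponents at $p_i^+$ and $p_i^-$ are $N_i$ and $-N_i-1$. Hence all non-integer exponents cancel, and the poles are as stated.

Let $\fe=z+\fd$. Along $A_j$, the series $\Theta(\fe)$ is multiplied by $e^{2\pi\ii\mu_j}$. Along $B_j$, a shift of $l$ shows that it is multiplied by $\exp(-\pi\ii\tau_{jj}-2\pi\ii\int_\fe v_j-2\pi\ii\nu_j)$. By \eqref{eq:Eperiod}, $E(z,\fd)$ is multiplied by $1$ and by $\exp(\pi\ii\tau_{jj}+2\pi\ii\int_\fe v_j)$ respectively, up to constants that come from signs and branches. Two values of $k$ that contribute change $E(z,\fd)$ by integer powers of prime forms, with total exponent zero on each component. So these constants do not depend on $k$.
\end{proof}

From now on we fix $\mu$ so that $\beta_je^{2\pi\ii\mu_j}=1$ for all $j$.

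\section{Opers and the WKB method}\label{sect:WKB}

Let $P$ be a global operator \eqref{eq:oper} whose coefficients are meromorphic on $C$ at each order in $\hbar$. There is a unique series $\varphi_P=\sum_{k\ge0}\hbar^k\varphi_k$ of meromorphic $1$-forms on $X$ such that
\[
P\Big(H_y^{-1/2}\exp\int^z\big(\eta/\hbar+\varphi_P\big)\Big)=0 .
\]
Indeed, divide the left side by the function on which $P$ acts. The coefficient of $\hbar^{k+1}$ is then $H_y\varphi_k/dx$ plus an expression in $\varphi_0,\dots,\varphi_{k-1}$. We call $\varphi_P$ the \textbf{WKB form}. Suppose that $P'-P$ is $\hbar^{k+1}$ times an operator whose semi-classical limit is a polynomial $\rho(x,y)$ of degree less than $r$ in $y$. The same recursion gives
\begin{equation}\label{eq:variation}
\varphi_{P'}-\varphi_P=-\hbar^k\rho\,dx/H_y+O(\hbar^{k+1}).
\end{equation}

\begin{Def}
We call $P$ a \textbf{quantum curve} for $s$ if its coefficients are holomorphic on $C^\circ$ and $\varphi_P$ is holomorphic above $D$. We denote by $\alpha(P)\in H^0(\Sigma,K_\Sigma)[[\hbar]]$ the form with the same $A$-data as $\varphi_P$.
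\end{Def}

For $D=\emptyset$, the quantum curves are exactly the opers with semi-classical limit $\Sigma$.

\begin{lem}\label{lem:inj}
A quantum curve $P$ is determined by $\alpha(P)$.
\end{lem}

\begin{proof}
If $P\ne P'$, then \eqref{eq:variation} holds for some $k$ with $\rho\ne0$. The form $\rho\,dx/H_y$ is a section of $K_\Sigma$ over $C^\circ$, and it is holomorphic above $D$. It is nonzero because $\deg_y\rho<r$. Hence its $A$-data are nonzero.
\end{proof}

For $p\in\Sigma^\circ$, let $\cO_p$ be the completed local ring and $\cK_p$ its total ring of fractions. Let $x$ be a coordinate centered at $\pi(p)$. The ring $\cD=\bC[[x,\hbar]][\hbar\partial_x]$ acts on $\cK_p[[\hbar]]$ by $P\cdot f=\Psi_\alpha^{-1}P(\Psi_\alpha f)$. Modulo $\hbar$, the operator $\hbar\partial_x$ acts as multiplication by $y$.

\begin{Def}
A \textbf{lattice} at $p$ is a $\cD$-submodule $M\subset\cK_p[[\hbar]]$ with a basis over $\bC[[x,\hbar]]$ whose reduction modulo $\hbar$ is a basis of $\cO_p$ over $\bC[[x]]$.
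\end{Def}

This notion does not depend on the coordinate. The basis is also a basis of $\cK_p[[\hbar]]$ over $\bC((x))[[\hbar]]$, and $M$ consists of the elements whose coordinates have no poles. At an unramified smooth point, $\cO_p[[\hbar]]$ is a lattice.

Now let $p\in R$ have index $m$. Let $e_j(x)$ be the elementary symmetric functions of the values of $y$ on the $m$ sheets that meet at $p$, and put
\[
P_p=\sum_{j=0}^m(-1)^j(\hbar\partial_x)^{m-j}\circ e_j(x)\in\cD .
\]

\begin{lem}\label{lem:lattice}
There is a lattice $M$ at $p$. The operator $\hbar^{-1}P_p$ preserves $M$ and $\cK_p[[\hbar]]$. Modulo $\hbar$ it acts as $a\partial_z+b$, with $a\in\cO_p^\times$ and $b\in\cO_p$.
\end{lem}

\begin{proof}
Let $G+\hbar G_1+\cdots$ be the normal ordered symbol of $P_p$. Then $G=0$ is the equation of $\Sigma^\circ$ near $p$, and $G_y/H_y$ and $G_y\,dz/dx$ are units. The WKB recursion gives a solution $G_y^{-1/2}\exp\int(\eta/\hbar+\varphi)$ of $P_p$. Its first term $\varphi_0=(\frac12G_{xy}-G_1)\,dx/G_y$ is regular at $p$.

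The Wronskian of the $m$ branches of this solution is the product of the branches, times the Vandermonde determinant of the values of $y$, times a series $w\in1+\hbar\,\bC((x))[[\hbar]]$. The Vandermonde determinant cancels the factors $G_y^{-1/2}$ up to a constant. So the logarithmic derivative of the Wronskian is $\pi_*(\eta/\hbar+\varphi)+d\log w$, the trace being taken over these $m$ sheets. By Abel's formula it is regular at $x=0$. Hence $\Res_p\varphi=0$.

The solution is therefore $f\Psi_\alpha$, where $f\in\cK_p[[\hbar]]$ reduces to a unit of $\cO_p$. The module $M=\cD f$ is spanned by $(\hbar\partial_x)^j\cdot f$ for $j<m$. It is a lattice, because $1,y,\dots,y^{m-1}$ is a basis of $\cO_p$. Since $G$ vanishes on the curve, $P_p$ maps $\cK_p[[\hbar]]$ into $\hbar\cK_p[[\hbar]]$, and so it maps $M$ into $\hbar M$. Modulo $\hbar$ we have $\hbar^{-1}P_p=G_y\partial_x+b$ for some $b\in\cK_p$. This operator preserves $M/\hbar M=\cO_p$, so $b\in\cO_p$.
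\end{proof}

For $k,d\ge0$ we shall use the $\cD$-submodules
\[
M_{k,d}=M+\hbar^kz^{-d}\cO_p+\hbar^{k+1}\cK_p[[\hbar]],\qquad M=\bigcap_kM_{k,0}.
\]

\begin{rem}\label{rem:closed}
The module $M_{k,d}$ contains $z^j\cO_p[[\hbar]]$ for large $j$. Consider series whose pole orders obey a fixed bound at each order in $\hbar$. For these, membership in $M_{k,d}$ is a finite set of linear conditions on finitely many Laurent coefficients. Hence membership in $M_{k,d}$, and in $M$, is preserved by convergent sums and by integration over a parameter.
\end{rem}

\section{The wave function at ramification points and at nodes}\label{sect:local}

At ramification points and nodes, the poles of $u$ grow with the order in $\hbar$. We show that $u$ nevertheless lies in a lattice.

\subsection{Ramification points}

\begin{prop}\label{prop:ram}
For all $\nu$ and $t$, the expansion of $u$ at $p\in R$ lies in the lattice $M$ of Lemma~\ref{lem:lattice}.
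\end{prop}

\begin{proof}
We begin with one term of the theta series. Fix $l\in\Lambda^\tg$ and a divisor $\fd$ in the discs, with coefficients in $\Lambda$, such that $z+\fd$ has degree zero on each component for $z$ near $p$. Put $\Gamma=z+\fd+l\cdot B$ and
\[
\Phi(z)=\frac{E(z,\fd)}{\sqrt{dx}}\exp\Big(\frac1\hbar\int^z\eta+2\pi\ii\,l\cdot\int_{z+\fd}v+F(\Gamma)\Big).
\]
We claim that $\Phi/\Psi_\alpha\in M$.

For $n\ge1$ define the power series
\[
W_n^\Gamma(\zeta_1,\dots,\zeta_n)=\sum_{\substack{h,j\ge0\\(h,n+j)\ne(0,1)}}
\frac{\hbar^{2h-2+n+j}}{j!}\int_\Gamma\cdots\int_\Gamma W_{h,n+j}(\zeta_1,\dots,\zeta_n,\,\cdot\,),
\]
where the last $j$ variables are integrated. Introduce commuting symbols $J(\zeta)$. For distinct points put
\[
\big[J(\zeta_1)\cdots J(\zeta_n)\big]=\Phi(z)\sum_{I_1\sqcup\dots\sqcup I_c=\{1,\dots,n\}}\;\prod_bW^\Gamma_{|I_b|}(\zeta_{I_b}),
\qquad [1]=\Phi,
\]
with the sum over unordered partitions, and extend the bracket linearly. Let $K$ run over all products of symbols at distinct fixed points outside $R$ and the support of $\fd$, with any local coordinates at these points. Let $\cF\subset\cK_p[[\hbar]]$ be the set of expansions of $[K]/\Psi_\alpha$ at $z=0$.

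Poles at $z=0$ come only from the $W_{h,n}$ with $2h-2+n>0$, and each of these carries the factor $\hbar^{2h-2+n}$. So at each order in $\hbar$, the pole orders in $\cF$ are bounded independently of $K$.

We have $d_zW_n^\Gamma(\cdot)=W_{n+1}^\Gamma(z,\cdot)$, and
\[
\int_\Gamma W_{0,2}(\zeta,\cdot)=d_\zeta\log\big(E(\zeta,z)E(\zeta,\fd)\big)+2\pi\ii\,l\cdot v(\zeta).
\]
Write $x=x(z)$, $\xi=x(\zeta)$ and $Y(\zeta)=y(\zeta)+\hbar J(\zeta)/d\xi$. These two identities and \eqref{eq:Elocal} give, for $z\ne0$ and $\zeta\to z$,
\begin{equation}\label{eq:OPE}
[Y(\zeta)K]=\frac{\hbar[K]}{\xi-x}+\hbar\partial_x[K]+O(\xi-x).
\end{equation}

Fix $K$. Choose a disc $|\xi|\le\epsilon$ whose preimage near $p$ avoids the points of $K$, the support of $\fd$ and the other points of $R$. Let $0<|x|<\epsilon$, let $\zeta_1,\dots,\zeta_m$ be the points above $\xi$, and put
\[
U_j(z,\xi)=\big[e_j\big(Y(\zeta_1),\dots,Y(\zeta_m)\big)K\big],
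\]
where $e_j$ is the elementary symmetric polynomial. Expand the bracket, and collect the factors that contain some $\zeta_a$. This writes $U_j$ as a sum of integrals over $\Gamma$ of the expressions \eqref{eq:loop}, multiplied by factors independent of $\xi$. The chain $\Gamma$ can be chosen to avoid $p$, so $U_j$ is holomorphic at $\xi=0$ by Theorem~\ref{thm:loop}. Its only pole in the disc is at $\xi=x$.

Near this pole, number the sheets so that $\zeta_1$ is close to $z$, and put
\[
\psi_j(z)=\big[e_j\big(Y(\zeta_2),\dots,Y(\zeta_m)\big)K\big]\Big|_{\xi=x},\qquad\psi_{-1}=\psi_m=0 .
\]
Separate the terms of $e_j$ that contain $Y(\zeta_1)$, and apply \eqref{eq:OPE} to them. The numerator of the polar term depends on $\xi$ through $\zeta_2,\dots,\zeta_m$. Its $\xi$-derivative combines with the term $\hbar\partial_x$ of \eqref{eq:OPE} into a total derivative. Thus the constant term of $U_j$ at $\xi=x$ is
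\begin{equation}\label{eq:KZ}
\hbar\frac{d\psi_{j-1}}{dx}+\psi_j=\frac1{2\pi\ii}\oint_{|\xi|=\epsilon}\frac{U_j(z,\xi)}{\xi-x}\,d\xi=e_j(x)[K]+\hbar\,U_j'(z).
\end{equation}
Here $\hbar U_j'$ is the contribution of the terms with at least one symbol $J(\zeta_a)$. On the circle the $\zeta_a$ are fixed points, independent of $z$. So $U_j'/\Psi_\alpha$ is an integral of $\bC[[x,\hbar]]$-linear combinations of elements of $\cF$. Apply $(-1)^j(\hbar\partial_x)^{m-j}$ to \eqref{eq:KZ} and sum over $0\le j\le m$. The left side telescopes to zero, and we obtain
\begin{equation}\label{eq:BPZ}
\hbar^{-1}P_p[K]=-\sum_j(-1)^j(\hbar\partial_x)^{m-j}U_j' .
\end{equation}

Suppose that $\cF\not\subset M$, and let $k$ be minimal with $\cF\not\subset M_{k,0}$. Then $\cF\subset M+\hbar^k\cK_p[[\hbar]]$. By the bound on pole orders, there is a least $d\ge1$ with $\cF\subset M_{k,d}$. By \eqref{eq:BPZ} and Remark~\ref{rem:closed}, $\hbar^{-1}P_p$ maps $\cF$ into $M_{k,d}$. But on
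\[
\big(M+\hbar^k\cK_p[[\hbar]]\big)/M_{k,0}\cong\cK_p/\cO_p
\]
it acts as $a\partial_z+b$, and so it turns a pole of order $d$ into a pole of order $d+1$. This contradicts the choice of $d$. Hence $\cF\subset M$, and the claim is the case $K=1$.

To finish, take $\fd$ of the form \eqref{eq:fd} with $n$ variable points at each node, and add $\sum_i(N_i+k_i-n)(p_i^+-p_i^-)$. Multiply $\Phi$ by the remaining factors of \eqref{eq:Theta} and \eqref{eq:Psi}, which are constants and the unit $\sigma(x)^{-1/2}$. By Remark~\ref{rem:closed} we may sum over $l$ and take Taylor coefficients in the $x_{ia}$. The power sums $T_{i1},\dots,T_{in}$ are algebraically independent, and $n$ is arbitrary. So the coefficient of every monomial in the $T_{ij}$ lies in $M$. The averages and the sum over $k$ are $\hbar$-adically convergent linear combinations of these coefficients.
\end{proof}

\subsection{Nodes}

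Let $N\in\Lambda$. For $f\in\bC[[x,\hbar,T_1,T_2,\dots]]$, let $f^\sharp$ be the result of the substitution $T_j\mapsto T_j+x^j$, which adds $x$ to the points $x_a$. Put
\[
\chi=\prod_a(x-x_a)=x^{T_0}\exp\Big(-\sum_{j\ge1}\frac{T_j}{jx^j}\Big).
\]
For $k\in\bZ$ define an element of $x^N\bC((x))[[\hbar]]\oplus x^{-N}\bC((x))[[\hbar]]$ by
\[
\bw_k(f)=\Big(c_{k-1}(N)\,\la\chi f^\sharp\ra_{N+k-1},\;\;c_k(N)\,\la\chi^{-1}f\ra_{N+k}\Big).
\]
Modulo $\hbar$ we have
\begin{equation}\label{eq:wmod}
\bw_1(1)\equiv(x^N,x^{-N-1}),\qquad\bw_0(1)\equiv(0,x^{-N}).
\end{equation}

\begin{lem}\label{lem:gauss}
The $\bC[[x,\hbar]]$-span $M_N$ of $\bw_1(1)$ and $\bw_0(1)$ contains every $\bw_k(f)$, and it is stable under $\nabla=(\hbar\partial_x-x)\oplus\hbar\partial_x$.
\end{lem}

\begin{proof}
By \eqref{eq:wmod}, the determinant of $\bw_1(1)$ and $\bw_0(1)$ is $1$ modulo $\hbar$. By Cramer's rule, it suffices to show that the determinant of any two pairs of the form $\bw_k(f)$ or $\nabla\bw_k(f)$ contains no negative power of $x$. Each coefficient of such a determinant involves finitely many monomials of the two series $f$, so we may take these to be monomials. The coefficients are then polynomials in $N$. We may therefore assume that $N$ is a large integer.

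Put $\kappa=(N!\,\hbar^N)^{-1}$. For a polynomial $a(x)$, let $\mathcal Ca(x)=I_1[a(x_1)/(x-x_1)]$, expanded in powers of $x_1/x$. Consider
\[
\mathcal V=\big\{(a,\;b+\kappa\,\mathcal Ca)\;:\;a,b\in\bC[x,\hbar^{\pm1}]\big\}.
\]
This space is stable under multiplication by $x$. It is stable under $\nabla$, because integration by parts gives $\mathcal C(\hbar a'-xa)=\hbar(\mathcal Ca)'$. The determinant of two elements of $\mathcal V$ is a polynomial in $x$, because
\[
a\,\mathcal C\tilde a-\tilde a\,\mathcal Ca=I_1\Big[\frac{a(x)\tilde a(x_1)-\tilde a(x)a(x_1)}{x-x_1}\Big].
\]
It remains to show that $\bw_k(f)\in\mathcal V$ when $f$ does not involve $x$. The partial fraction expansion $\chi^{-1}=\sum_a(x-x_a)^{-1}\prod_{b\ne a}(x_a-x_b)^{-1}$ gives
\[
I_n[\chi^{-1}f]=\mathcal C\big(I_{n-1}[\chi f^\sharp]\big).
\]
By \eqref{eq:ck} we have $c_k(N)\la\;\cdot\;\ra_{N+k}=\kappa^kI_{N+k}[\;\cdot\;]/I_N[1]$. Hence $\bw_k(f)$ has the form $(a,\kappa\,\mathcal Ca)$.
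\end{proof}

\begin{prop}\label{prop:node}
There are constants $\lambda_i\in\bC^\times$, independent of $\nu$, $t$ and the position of $Q$ in its discs, with the following properties. Modulo $\hbar$, the function $u$ is regular at the chosen lifts of $p_i^\pm$, and $u(p_i^-)\equiv\lambda_it_i\,u(p_i^+)$. If $\lambda_it_i\equiv1$ modulo $\hbar$, then the pair of expansions of $u$ at these two points lies in a lattice at the $i$-th node.
\end{prop}

\begin{proof}
We drop the index $i$, and use the coordinate \eqref{eq:nodecoord}. Let $z=x^\pm$. For $b$ in another disc, $\log E(z,b)-L(z,b)$ is an integer multiple of $\pi\ii$. This integer is odd exactly when the disc of $b$ precedes that of $z$. The two discs of each node are adjacent in the order, and $\fd$ has opposite degrees in them. Since $L(z,z)=0$, for $T_0=N+k$ we obtain
\[
Z(x^+,\fd)=\varepsilon_+\,\chi\,\Omega(x^++\fd),\qquad
Z(x^-,\fd)=(-1)^k\varepsilon_-\,\chi^{-1}\,\Omega(x^-+\fd),
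\]
where $\Omega(\fe)=e^{L(\fe,\fe)/2}\Theta(\fe)$. The constants $\varepsilon_\pm\in\Lambda^\times$ depend only on $\alpha$ and the branches, and not on any of the summation indices.

Adding $x$ to the points $x_a$ changes $\fd$ into $\fd+x^+-x^-$. It therefore changes $\Omega(x^-+\fd)$ into $\Omega(x^++\fd)$. Let $f_k\in\bC[[x,\hbar,T_1,T_2,\dots]]$ be $\Omega(x^-+\fd)$ at $T_0=N+k$, averaged and summed over all the other nodes as in \eqref{eq:Psi}. Then the values of the sum in \eqref{eq:Psi} at $x^+$ and $x^-$ form the pair
\[
\operatorname{diag}(\varepsilon_+,-t\varepsilon_-)\sum_{k\in\bZ}(-1)^{(k-1)(k-2)/2}\,t^{k-1}\,\bw_k(f_k).
\]
By Lemma~\ref{lem:gauss} it lies in $\operatorname{diag}(\varepsilon_+,-t\varepsilon_-)M_N$. By \eqref{eq:nodecoord}, conjugating $\hbar\partial_x$ by $\sigma^{-1/2}e^{\int\eta/\hbar}$ gives $\nabla$ plus a scalar in $\bC[[x,\hbar]]$.

To pass to $u$, we divide the two components by $\varpi^{1/2}\exp\int\alpha$, that is, by $x^N$ and $x^{-N-1}$ times units. So $u$ lies in a $\cD$-submodule of rank two. By \eqref{eq:wmod}, its basis reduces to a basis of
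\[
\big\{(f_+,f_-)\in\bC[[x]]^2\;:\;f_-(0)=\lambda\,t|_{\hbar=0}\,f_+(0)\big\},
\]
where $\lambda\ne0$ depends only on $\varepsilon_\pm$ and these units. If $\lambda t\equiv1$, this is the local ring of the node.
\end{proof}

\section{The vanishing conditions and quantum curves}\label{sect:main}

On the spanning tree, that is for $i>\delta'$, we fix $t_i=1/\lambda_i$. There remain $\hg$ unknown constants, namely $\nu\in\Lambda^\tg/\bZ^\tg$ and $t_1,\dots,t_{\delta'}\in\Lambda^\times$. Theorem~\ref{thm:main} is the case $D=\emptyset$ of the following.

\begin{thm}\label{thm:precise}
Let $s$ be nodal, $\alpha\in H^0(\Sigma,K_\Sigma)[[\hbar]]$, and $Q$ generic.
\begin{enumerate}
\item There is a unique choice of the $\hg$ constants such that $u$ is a nonzero constant modulo $\hbar$ and has no poles at $q_1,\dots,q_\hg$.
\item For this choice there is a unique quantum curve $P_\alpha$ with $P_\alpha\Psi=0$.
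\item The map $\alpha\mapsto P_\alpha$ is a bijection onto the set of quantum curves for $s$, with inverse $P\mapsto\alpha(P)$. In particular, $P_\alpha$ does not depend on $\sigma$ or $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the leading order.} Let $u_0$ be $u$ modulo $\hbar$. At this order $F$ vanishes, the averages set $T_{ij}=0$ for $j\ge1$, and only $k\in\{0,1\}^\delta$ contribute. The poles of $u_0$ are simple and lie over $Q$.

By Lemma~\ref{lem:mult}, there is exactly one value $(\nu^0,t^0)$ of the constants modulo $\hbar$ for which all multipliers of $u_0$ and all $\lambda_it_i$ are equal to $1$. This value does not change when $Q$ moves in its discs. By Proposition~\ref{prop:node}, it is the only value for which $u_0$ can be a nonzero constant. For this value $u_0$ descends to a section of $\cO(Q)$ on $\Sigma$, so it is constant by \eqref{eq:nonspecial}.

We show that this constant is nonzero for generic $Q$. Fix a generic $z$. Up to a nonzero factor common to all $k$, the $k$-th term of $u_0(z)$ is a nonzero constant times
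\[
\prod_{i,j}\Big(\frac{E(q_j,p_i^-)}{E(q_j,p_i^+)}\Big)^{k_i}\;\Theta(z+\fd)\Big|_{\hbar=0}.
\]
These terms continue meromorphically in the $q_j\in\tX$. Take the coefficient of the simultaneous pole at $q_i=p_i^+$, $i\le\delta'$. Only terms with $k_1=\dots=k_{\delta'}=1$ contribute. For them, the residue theorem for $\alpha$ shows that the degree of $\fd$ on a component $X'$ is
\[
-1+\sum_{i>\delta',\;p_i^+\in X'}k_i+\sum_{i>\delta',\;p_i^-\in X'}(1-k_i).
\]
Thus each edge of the tree gives one unit of degree to one of its two ends. The divisor $z+\fd$ has degree zero on all components exactly when each edge gives its unit to the end farther from $z$. So exactly one $k$ contributes. Its theta function is evaluated at a point that contains the Abel image of the $\tg$ free points $q_{\delta'+1},\dots,q_\hg$. By Jacobi inversion it is not identically zero. Hence $u_0\ne0$ for generic $Q$ in the discs.

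\emph{Step 2: all orders.} The $\hg$ polar coefficients of $u$ at the $q_j$ are power series in $\hbar$, with coefficients holomorphic in $(\nu,t)$. They vanish at $(\nu^0,t^0)$ when $\hbar=0$. By the formal implicit function theorem, (1) follows if their Jacobian matrix is invertible there.

Let $(\dot\nu,\dot t)$ be in its kernel, and let $\dot u_0$ be the derivative of $u_0$ in this direction. Then $f=\dot u_0/u_0$ is holomorphic on $\tX$. It is invariant along $A_j$, it changes by $-2\pi\ii\dot\nu_j$ along $B_j$, and $f(p_i^-)-f(p_i^+)=\dot t_i/t_i^0$. The form $df$ is holomorphic on $X$ and has no $A$-periods. Hence $df=0$ and $\dot\nu=0$. Since $\dot t_i=0$ on the spanning tree, $f$ has the same value on all components. Therefore $\dot t=0$.

\emph{Step 3: the operator.} Let $U\subset C$ be a coordinate disc. The multipliers of $\Psi$ are constant, so $b_j=\Psi^{-1}(\hbar\partial_x)^j\Psi$ is a power series in $\hbar$ with coefficients meromorphic on $\pi^{-1}(U)$. It reduces to $y^j$. The functions $1,y,\dots,y^{r-1}$ form a basis of the meromorphic functions on $\pi^{-1}(U)$ over those on $U$. Hence there is a unique relation
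\begin{equation}\label{eq:relation}
b_r+a_1b_{r-1}+\dots+a_rb_0=0
\end{equation}
in which the $a_i$ are power series with coefficients meromorphic on $U$, and $a_i\equiv s_i$ modulo $\hbar$. The relation remains unique if we allow formal Laurent series at a point of $U$ as coefficients. Since $\Psi$ has weight $(1-r)/2$, uniqueness shows that these relations glue to a global operator $P_\alpha$ with $P_\alpha\Psi=0$.

Let $x_0\in C^\circ$. At each point $p\in\Sigma^\circ$ above $x_0$, a branch of $u$ lies in a lattice $M_p$. This follows from Proposition~\ref{prop:ram} at ramification points and from Proposition~\ref{prop:node} at nodes. At all other points $u$ is regular, by Lemma~\ref{lem:mult} and (1). The $\cD$-module $\bigoplus_pM_p$ is free of rank $r$ over $\bC[[x,\hbar]]$, and it reduces to $\bigoplus_p\cO_p=\bC[[x]][y]/(H)$. The reduction of $u$ is a nonzero constant. By Nakayama's lemma, the elements $(\hbar\partial_x)^j\cdot u$ with $j<r$ form a basis. Expanding $(\hbar\partial_x)^r\cdot u$ in this basis gives a relation \eqref{eq:relation} with $a_i\in\bC[[x,\hbar]]$. By uniqueness, $P_\alpha$ is holomorphic at $x_0$.

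The WKB form of $P_\alpha$ is $\alpha+d\log u$, which is holomorphic above $D$. This proves (2).

\emph{Step 4: the bijection.} Since $u$ is constant modulo $\hbar$, the coefficients of $\log u$ are meromorphic on $\tX$ and invariant along the $A$-cycles. So $d\log u$ has zero $A$-data, and $\alpha(P_\alpha)=\alpha$. If $P$ is any quantum curve, Lemma~\ref{lem:inj} now gives $P=P_{\alpha(P)}$.
\end{proof}

\begin{rem}
If $\Sigma$ is smooth, the absence of poles at $Q$ is the system \eqref{eq:vanish}. The form $d\log u=\varphi_{P_\alpha}-\alpha$ does not depend on $Q$. By Lemma~\ref{lem:mult}, $\nu$ does not change when $Q$ moves in its discs. Analytic continuation gives $\Theta(\Delta-Q')=0$ for \emph{every} effective divisor $Q'$ of degree $\hg-1$ away from $R$. Thus the theta series of an oper satisfies Riemann's vanishing theorem to all orders in $\hbar$. For $\hg=1$ and $\Delta=0$ this is a single equation, the vanishing condition used in \cite{GZ}.
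\end{rem}

\begin{rem}
Give the points of $D$ multiplicities, and suppose that $s$ defines a curve in the total space of $K_C(D)$ that is smooth above $D$. At a point $x=0$ of multiplicity $d\ge1$, the operator $\hbar x^d\partial_x$ preserves $\Psi_\alpha\cdot\bigoplus_{\pi(p)=0}\cO_p[[\hbar]]$, and it reduces to the fiber coordinate $x^dy$. The argument of Step 3 applies to this operator. It shows that $a_i$ has a pole of order at most $id$, at all orders in $\hbar$.
\end{rem}

The theorem of \cite{DM1} is stated for families. We now give the corresponding statement.

\begin{cor}\label{cor:family}
Let $D=\emptyset$, $g\ge 2$, and let $s_0\in V^*$ be nodal. Transport the curves $A_j$, and small loops around $p_1^+,\dots,p_{\delta'}^+$, to the nearby spectral curves. On a neighborhood $V\subset V^*$ of $s_0$ there is a family of quantum curves $P(s)$, holomorphic in $s$ at each order in $\hbar$, whose WKB forms have no periods along these $\hg$ curves. It is the quantum curve with $\alpha=0$ at $s_0$, and also at every $s\in V$ with smooth spectral curve, when these curves are taken as $A$-cycles.
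\end{cor}

\begin{proof}
Take $\alpha$ independent of $\hbar$ at $s_0$. By \eqref{eq:variation}, $(P_\alpha-P_0)/\hbar$ is a global operator of order less than $r$, and its semi-classical limit $\rho\in V^*$ satisfies $\rho\,dx/H_y=-\alpha$. Since $\dim V^*=\hg$, a basis of forms $\alpha$ gives a linear map $\rho\mapsto\hat\rho$ from $V^*$ to such operators, where $\hat\rho$ has limit $\rho$. Put
\[
P(s)=P_0+\widehat{s-s_0}+\sum_{k\ge1}\hbar^k\widehat{\rho_k(s)} .
\]
By \eqref{eq:variation}, the vanishing of the periods determines each $\rho_k(s)$ from the preceding ones, by inverting the period matrix of the forms $\rho\,dx/H_y$. This matrix is holomorphic in $s$ and invertible at $s_0$. The last assertion follows from Theorem~\ref{thm:precise}(3).
\end{proof}

We end by explaining why the theta series and the Gaussian averages are there. Let $r=2$, $s_1=0$, $D=\emptyset$, and let $\Sigma$ be smooth. By \cite[Theorem~4.1]{EO},
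\[
W_{0,3}(z_1,z_2,z_3)=\sum_{p\in R}\gamma_p\,df_p(z_1)\,df_p(z_2)\,df_p(z_3),\qquad\gamma_p\ne0,
\]
where $f_p$ is a local primitive of $W_{0,2}(p,\cdot)$, evaluated in a coordinate at $p$. The wave function of \cite{DM1} is $\exp\sum_{m\ge0}\hbar^{m-1}S_m$, with
\begin{equation}\label{eq:S2}
dS_0=\eta,\qquad S_2=\int^zW_{1,1}+\frac16\sum_{p\in R}\gamma_pf_p^3 .
\end{equation}
The normalization used there takes the $f_p$ to be odd under the deck transformation, on a disc around a ramification point.

\begin{prop}\label{prop:fail}
Whatever primitives $f_p$ are chosen, no operator \eqref{eq:oper} with coefficients meromorphic on $C$ annihilates a wave function that satisfies \eqref{eq:S2}.
\end{prop}

\begin{proof}
Otherwise $dS_2=W_{1,1}+\frac12\sum_p\gamma_pf_p^2\,df_p$ would be a coefficient of a WKB form, and hence single-valued on $\Sigma$. Going $n$ times around $B_j$ adds $2\pi\ii\,n\,v_j(p)$ to $f_p$. So $dS_2$ changes by a polynomial in $n$, in which the coefficient of $n^2$ is $-2\pi^2\sum_p\gamma_pv_j(p)^2df_p$. The canonical system has no base points, so $v_j(p)\ne0$ for some $j$ and $p$. This coefficient then has a double pole at $p$, and it is not zero.
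\end{proof}

\begin{rem}
At a node we have
\[
\bw_1(1)=\Big(x^N\Big(1-\hbar\frac{N(N-1)}{2x^2}+\cdots\Big),\;\;
x^{-N-1}\Big(1+\hbar\frac{(N+1)(N+2)}{2x^2}+\cdots\Big)\Big),
\]
while $\bw_0(1)$ contributes to $u$ at most simple poles at this order. The two numerators cannot both vanish. Hence, for every quantum curve, the coefficient of $\hbar$ in $u$ has a double pole on at least one branch of each node. The differentials $W_{h,n}$ of the normalization are regular there, so their integrals alone cannot produce the WKB solution.
\end{rem}

\end{document}
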